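\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title{Isolation by distance under varying population size:\\ central limit theorems for every impact}
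\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spatial $\Lambda$-Fleming-Viot model with varying population size of Forien and Wiederhold, in which events have radius of order $\delta$ and impact of order $1/N$. They proved a central limit theorem when $N\delta^{d+2}\to\infty$ and conjectured that the rescaled probability of identity converges to a Wright-Mal\'ecot formula. We treat every choice of $N=N(\delta)\ge1$, including fixed impact. The genetic fluctuations are always asymptotically Gaussian if $d\ge2$. If $d=1$, they are so exactly when $N\delta\to\infty$. We find the asymptotic probability of identity in all cases. This proves the conjecture and determines the exact range of both the original theorem and the conjectured formula. Under strong genetic drift, the coalescence rate is no longer inversely proportional to the population size.
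\end{abstract}

\section{Introduction}

\paragraph{Isolation by distance}
When offspring settle near their parents, relatedness decreases with distance. A standard measure of this effect is the probability that two sampled individuals have the same type. In homogeneous populations it is approximated by the Wright-Mal\'ecot formula, see \cite{BDE}. Forien \cite{For} derived this formula from a central limit theorem for the spatial $\Lambda$-Fleming-Viot (SLFV) process of \cite{BEV}, and \cite{FW2} extended his method to further dispersal mechanisms.

\paragraph{Varying population size}
Forien and Wiederhold \cite{FW} introduced an SLFV process in which reproduction changes the local population size. Its events have radius of order $\delta$ and impact of order $1/N$. Their main result \cite[Theorem 3.3]{FW} states that the fluctuations, multiplied by $(N\delta^{2-d})^{1/2}$, have a Gaussian limit, provided that
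\begin{equation}\label{eq:old}
N\delta^{d+2}\to\infty .
\end{equation}
They computed a Wright-Mal\'ecot formula for the limiting field. The convergence of the actual probability of identity to this formula was left open \cite[Conjecture 3.5]{FW}.

\paragraph{Aim of this work}
In the plane, \eqref{eq:old} requires the neighbourhood size to exceed the fourth power of the habitat diameter, measured in dispersal distances. We remove every relation between $N$ and $\delta$.
\begin{enumerate}
\item We prove a central limit theorem for all $N\ge1$ if $d\ge2$, and for $N\delta\to\infty$ if $d=1$ (Theorem \ref{th:clt}). In the remaining case no normalisation gives a Gaussian limit (Theorem \ref{th:one}).
\item We obtain the asymptotic probability of identity for every scaling (Theorems \ref{th:wm} and \ref{th:one}), which proves the conjecture. In the Gaussian regimes the formula holds even without averaging over the history of the population.
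\item We show that the conjectured formula holds if and only if
\begin{equation}\label{eq:weak}
N\delta\to\infty\ \ (d=1),\qquad N/\log(1/\delta)\to\infty\ \ (d=2),\qquad N\to\infty\ \ (d\ge3).
\end{equation}
The conclusion of \cite[Theorem 3.3]{FW} holds for all growth functions if and only if, in addition, $N\delta^{d-6}\to\infty$ (Corollary \ref{cor:range}).
\end{enumerate}
We also need neither a lower bound on the population size nor any spatial regularity of the growth function. Range expansions and sharp habitat boundaries are therefore included.

\paragraph{Related results}
For constant population size, condition \eqref{eq:weak} appears in the work of Chetwynd-Diggle and Etheridge \cite{CDE} on the convergence of a rare type to super-Brownian motion. Cox and Perkins \cite{CP} proved that convergence for fixed impact. The logarithmic normalisation in $d=2$ and the escape probability $\theta$ used below are those of their theorem. Gaussian fluctuations of the voter model in $d\ge3$ are due to Presutti and Spohn \cite{PS}. All these models have a tractable dual, which is not available here. Single lineages in regulated populations of high density are described in \cite{EKLRT}.

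\paragraph{Forwards-in-time analysis of families}
As suggested by a remark in \cite{For}, we split the population into families of identical individuals. Moment bounds on their masses control the error terms that obstruct the conjecture in \cite[Remark 3.8]{FW}. We then test the two-point function of the families against a Green function and obtain a closed equation for the noise. The population size itself behaves like an averaging process, whose fluctuations are known to be unusually small \cite{Sau}. From \cite{FP,For,FW} we take the use of backward equations as test functions. The description of lineages by an $h$-transform comes from \cite{FW}.

\paragraph{Outline}
Section \ref{s:model} defines the model and Section \ref{s:results} states the results. Section \ref{s:pop} treats the population size and Section \ref{s:fam} the families. The central limit theorem is proved in Section \ref{s:clt} and the Wright-Mal\'ecot formulae in Section \ref{s:wm}. Two appendices contain random walk estimates.

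\section{Definition of the model}\label{s:model}

\paragraph{State space and scaling}
We define the process of \cite{FW} directly in rescaled units, on $\T^d=\R^d/\mathbb Z^d$. Fix $u\in(0,1)$, $R>0$, $\mu\ge0$ and $n_{\max}>0$. All limits are taken along a sequence $\delta\to0$, and $N=N(\delta)\ge1$ is arbitrary. Let $V_R$ be the volume of a ball of radius $R$, and set
\[
B_x=B(x,\delta R),\qquad v=V_R\delta^d,\qquad Af(x)=\bar f(x)=\frac1v\int_{B_x}f,\qquad a=uV_R,\qquad D=\frac{aR^2}{d+2}.
\]
The population at $z$ is a finite measure $\rho^\delta_t(z,dk)$ on the type space $[0,1]$, of total mass $n^\delta_t(z)$. The symbol $\bar n$ always means $An^\delta$. We write $\lambda$ for Lebesgue measure on $[0,1]$, and $\la\cdot,\cdot\ra$ for integration over all space and type variables.

\paragraph{Restrictions on the growth function}
The following is assumed throughout. The conditions on $r$ are weaker than \cite[Assumption 2.1]{FW}.

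\begin{assumption}
The function $(x,n)\mapsto r_x(n)$ on $\T^d\times[0,n_{\max}]$ is measurable and twice differentiable in $n$. The functions $r$, $\partial_nr$, $\partial_n^2r$ are bounded, and $r_x(n_{\max})\le0$. The initial state is $\rho_0^\delta=n_0\lambda$, where $n_0:\T^d\to[0,n_{\max}]$ is continuous and not identically zero.
\end{assumption}

\begin{definition}
Given the current state, put
\[
\Lambda(x)=\frac{N(\bar n(x)+1)}{\delta^{d+2}},\qquad w(x)=\frac{u}{N(\bar n(x)+1)},\qquad b(x)=1+\delta^2r_x(\bar n(x)).
\]
\begin{enumerate}
\item Reproduction: events with centre $x$ occur at rate $\Lambda(x)\,dx$. A type $k_0$ is drawn from $\bar\rho^\delta(x,dk)/\bar n(x)$, and for $z\in B_x$ the measure $\rho^\delta(z)$ becomes
\[
(1-w(x))\rho^\delta(z)+w(x)b(x)\bar n(x)\,\delta_{k_0}.
\]
If $\bar n(x)=0$, no mass is added.
\item Mutation: between events, $\partial_t\rho^\delta=\mu(n^\delta\lambda-\rho^\delta)$.
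\end{enumerate}
\end{definition}

We take $\delta$ so small that $3/4\le b\le2$ and that $n\mapsto(1+\delta^2r_x(n))n$ is increasing. This map then preserves $[0,n_{\max}]$. Hence $0\le n^\delta\le n_{\max}$, the total rate of events is bounded, and the process is well defined.

\paragraph{Effective size}
The normalisation of \cite{FW} is $K=N\delta^{2-d}$. We replace it by
\[
\kappa=K+1\ \ (d=1),\qquad \kappa=K+\log(1/\delta)\ \ (d=2),\qquad \kappa=K\ \ (d\ge3).
\]
We will often use the relations
\begin{equation}\label{eq:rates}
\Lambda wv=\frac a{\delta^2},\qquad \Lambda w^2v^2=\frac{a^2}{K(\bar n+1)},\qquad wv\le\frac{a\delta^2}K,\qquad K\le\kappa\le\frac{2K}\delta .
\end{equation}
If $\kappa\to\infty$, then $K\ge1$ eventually and $\delta\kappa/K\to0$.

\section{Main results}\label{s:results}

\subsection{Law of large numbers for the population size}
Let $\cL=a\delta^{-2}(A^2-1)$ and $F(n)=nr(n)$, where the dependence on $x$ is suppressed. The deterministic approximation of \cite{FW} and its limit are the solutions of
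\[
\partial_tm^\delta=\cL m^\delta+aA[F(\bar m^\delta)],\qquad \partial_tn=D\Delta n+aF(n),
\]
started from $n_0$. The second equation is understood in the mild sense.

\begin{proposition}\label{pr:lln}
For every $T$, $m^\delta\to n$ uniformly on $[0,T]\times\T^d$. Moreover, for $\psi\in C^2(\T^d)$,
\[
\E\int_0^T\|n^\delta_t-m^\delta_t\|_2^2\,dt\le\frac{C\delta^2}N,\qquad
\E\sup_{t\le T}|\la n^\delta_t-m^\delta_t,\psi\ra|\le C\|\psi\|_{C^2}\Big(\frac{\delta^2}N+\frac\delta{\sqrt K}\Big),
\]
where $C$ does not depend on $\delta$ or $N$.
\end{proposition}

\subsection{Central limit theorem}
\begin{assumption}\label{as:large}
We have $\kappa\to\infty$, and the limits $\alpha=\lim K/\kappa$ and $\varepsilon=\lim1/N$ exist.
\end{assumption}
The condition $\kappa\to\infty$ is automatic if $d\ge2$, and means $N\delta\to\infty$ if $d=1$. The two limits always exist along subsequences, and $\alpha=1$ unless $d=2$.

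For $d\ge3$, the noise involves two lineages of the constant-size SLFV process with impact $w\in(0,1)$. On $\R^d$, let $\mathsf A$ be the average over balls of radius $R$, and let $j(y)=V_R^{-2}|B(0,R)\cap B(y,R)|$. The separation of the lineages, killed at coalescence, has generator
\begin{equation}\label{eq:Lw}
\mathsf L_wf(y)=\frac2{V_R}\int_{B(y,R)}(1-w\one_{|x|<R})\big(\mathsf Af(x)-f(y)\big)dx-wV_R\,j(y)f(y).
\end{equation}
Let $\pi_w(y)$ be the probability that this chain, started at $y$, is ever killed. Put $\theta(w)=\int j(1-\pi_w)$ and $\theta(0)=1$. The \emph{effective coalescence rate} is
\begin{equation}\label{eq:gamma}
\gamma(n)=\frac{a^2}{\alpha(n+1)+(1-\alpha)u}\quad(d\le2),\qquad
\gamma(n)=\frac{a^2}{n+1}\,\theta\Big(\frac{\varepsilon u}{n+1}\Big)\quad(d\ge3).
\end{equation}

A \emph{test function} is a bounded measurable $\phi:\T^d\times[0,1]\to\R$ that is $C^2$ in space with bounded derivatives. We put $\mathcal H\phi(z)=\int_0^1\phi(z,k)dk$ and call $\phi$ \emph{centred} if $\mathcal H\phi=0$. Convergence of fields means joint convergence in distribution, in the Skorokhod topology, of their values on any finite set of test functions. By Mitoma's criterion \cite{Mit}, this implies convergence in $\mathbb D(\R_+,\mathcal D')$, where $\mathcal D=C^\infty(\T^d\times[0,1])$.

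\begin{theorem}\label{th:clt}
Under Assumption \ref{as:large}, $Z^\delta=\sqrt\kappa(\rho^\delta-\lambda n^\delta)$ converges to the mild solution of
\begin{equation}\label{eq:spde}
dZ_t=\big(D\Delta+ar(n_t)-\mu\big)Z_t\,dt+dW_t,\qquad Z_0=0.
\end{equation}
Here $W$ is a Gaussian martingale measure whose variance per unit time is
\[
\mathcal Q_t(\phi)=\int_{\T^d}n_t(z)^2\gamma(n_t(z))\int_0^1\big(\phi(z,k)-\mathcal H\phi(z)\big)^2dk\,dz .
\]
If $N\delta^{d-6}\to\infty$, which is automatic for $d\le5$, then $\sqrt\kappa(\rho^\delta-\lambda m^\delta)$ has the same limit.
\end{theorem}

Let $U_{s,t}\psi$ be the mild solution of $-\partial_sU_{s,t}\psi=(D\Delta+ar(n_s))U_{s,t}\psi$ with $U_{t,t}\psi=\psi$. Then \eqref{eq:spde} means that $\la Z_t,\phi\ra=\int_0^t\la e^{-\mu(t-s)}U_{s,t}\phi,dW_s\ra$. The equation in \cite{FW} has a further term proportional to the total mass of $Z$ over types. That mass is zero, because $\mathcal Q_t$ vanishes on functions that do not depend on the type. Their limit is thus \eqref{eq:spde} with $\gamma$ equal to
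\[
\gamma_0(n)=a^2/(n+1).
\]

\subsection{Wright-Mal\'ecot formula}
Fix $t>0$ and continuous probability densities $\psi_1,\psi_2$ on $\T^d$. Given the population, two individuals sampled with these weights are identical with probability
\[
\mathcal I^\delta_t=\frac{\la\rho^\delta_t\otimes\rho^\delta_t,(\psi_1\otimes\psi_2)\one_{k_1=k_2}\ra}{\la n^\delta_t,\psi_1\ra\la n^\delta_t,\psi_2\ra}\in[0,1],
\]
where $0/0=0$. The probability of identity of \cite{FW} is $P^\delta_t=\E\,\mathcal I^\delta_t$.

Write $U_{s,t}\psi(x)=\int p_{s,t}(x,z)\psi(z)dz$. By the Feynman-Kac formula, $p_{s,t}$ is within a factor $e^{C(t-s)}$ of the heat kernel, and $n_t(z)=\int n_s(x)p_{s,t}(x,z)dx$. In particular $n_t>0$ for $t>0$. A \emph{lineage} is the diffusion that moves from $z$ at time $t$ to $x$ at an earlier time $s$ with density $n_s(x)p_{s,t}(x,z)/n_t(z)$. For smooth $n$, its generator is $D(\Delta+2\nabla\log n_s\cdot\nabla)$, see \cite[Lemma 7.2]{FW}. A lineage started from the density $\vartheta_l=n_t\psi_l/\la n_t,\psi_l\ra$ has density $G_{s,t}\vartheta_l=n_sU_{s,t}(\vartheta_l/n_t)$ at time $s$.

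\begin{theorem}\label{th:wm}
Under Assumption \ref{as:large},
\begin{equation}\label{eq:wm}
\kappa\,\mathcal I^\delta_t\longrightarrow\int_0^t\!\!\int_{\T^d}e^{-2\mu(t-s)}\gamma(n_s(z))\,G_{s,t}\vartheta_1(z)\,G_{s,t}\vartheta_2(z)\,dz\,ds\qquad\text{in }L^1(\mathbb P).
\end{equation}
In particular, $\kappa P^\delta_t$ has the same limit.
\end{theorem}

Up to subsequences, one case remains.

\begin{theorem}\label{th:one}
Let $d=1$ and $N\delta\to K_0\in[0,\infty)$.
\begin{enumerate}
\item If $K_0>0$, then $P_t^\delta$ converges to the right-hand side of \eqref{eq:wm} with $\gamma(n_s)$ replaced by $q_s/n_s^2$. Here $q$ is the unique locally bounded solution of
\begin{equation}\label{eq:volterra}
\frac{K_0(n_t(z)+1)}{a^2}\,q_t(z)=n_t(z)^2-\int_0^t\!\!\int_\T e^{-2\mu(t-s)}p_{s,t}(x,z)^2q_s(x)\,dx\,ds .
\end{equation}
\item If $K_0=0$, then $P^\delta_t\to\E[e^{-2\mu\tau};\tau<t]$. Here $\tau$ is the time it takes two independent lineages, started from $\vartheta_1$ and $\vartheta_2$, to meet.
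\end{enumerate}
In both cases, let $\phi(z,k)=\psi_1(z)\chi(k)$, with $\chi$ bounded, $\int\chi=0$ and $\int\chi^2=1$. Then no affine normalisation of $\la\rho^\delta_t,\phi\ra$ has a non-degenerate Gaussian limit.
\end{theorem}

\subsection{Range of validity and interpretation}
\begin{corollary}\label{cor:range}
\leavevmode
\begin{enumerate}
\item $KP_t^\delta$ converges to the right-hand side of \eqref{eq:wm} with $\gamma=\gamma_0$, as conjectured in \cite{FW}, if and only if \eqref{eq:weak} holds.
\item If \eqref{eq:weak} holds and $N\delta^{d-6}\to\infty$, then $\sqrt K(\rho^\delta-\lambda m^\delta)$ converges to the solution of \eqref{eq:spde} with $\gamma=\gamma_0$. The first condition is always necessary. The second is necessary whenever $\sup\partial_n^2F<0$ and some $n_t$ is not constant in space.
\end{enumerate}
\end{corollary}
The last hypothesis holds for logistic growth with a non-constant carrying capacity. The second condition adds to \eqref{eq:weak} only if $d\ge7$. For constant size on $\R^d$, \cite[Theorem 2.1]{For} is stated for $N\to\infty$ under the sole condition $K\to\infty$. Taking $r=0$ and $n_0=1$ shows that its analogue on $\T^2$ also requires $\log(1/\delta)=o(N)$.

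In the plane, Theorem \ref{th:wm} says that two lineages at the same place coalesce with intensity
\[
\frac{u^2V_R^2}{N(n_s(z)+1)+u\log(1/\delta)} .
\]
The denominator is a local version of the sum of neighbourhood size and a logarithm in the classical formula \cite{BDE}. For fixed impact the logarithm dominates. The population profile then affects isolation by distance, to leading order, only through the positions of the lineages.

We do not identify the law of the non-Gaussian limit in Theorem \ref{th:one}. When $N\delta^{d-6}$ is bounded, Theorem \ref{th:clt} provides only the random centring $\lambda n^\delta$.

\section{Convergence of the population size process}\label{s:pop}

From now on $T$ is fixed, and $c,C>0$ denote constants that do not depend on $\delta$ or $N$. The \emph{drift} of a process is the time derivative of its compensator. For fixed $\delta$ all rates and jumps are bounded, so compensated processes are true martingales.

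Let $S_t=e^{t\cL}$. We write $\osc f$ for the largest change in $f$ when each spatial argument moves by at most $2R\delta$. The next two lemmas are proved in Appendix \ref{a:kernel}.

\begin{lemma}\label{le:kernel}
Let $t\le T$. In (a) and (c), assume that $\|f\|_1\le1$ and $\|f\|_\infty\le\delta^{-d}$.
\begin{enumerate}
\item[(a)] $\|S_tf\|_\infty\le C(t+\delta^2)^{-d/2}$ and $\osc S_tf\le C\delta(t+\delta^2)^{-(d+1)/2}$.
\item[(b)] The operator $S_t-e^{-at/\delta^2}$ has a density. It converges to the kernel of $e^{tD\Delta}$, uniformly in space and in $t\in[\eta,T]$, for each $\eta>0$.
\item[(c)] If $d=2$, $f$ is supported in $B(0,2R\delta)$ and $|z|\le2R\delta$, then
$\int_0^1S_{2t}f(z)dt=\frac u{a^2}\log(1/\delta)\int f+O(1)$.
\item[(d)] If $f$ is supported in $B_x$ and $\int f=0$, then $\la f,(1-\cL)^{-1}f\ra\le C\delta^2\|f\|_2^2$.
\end{enumerate}
\end{lemma}

Define $U^\delta_{s,t}$ in the same way as $U_{s,t}$, with the operator $f\mapsto\cL f+aA[r(n_s)Af]$.

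\begin{lemma}\label{le:det}
We have $0\le m^\delta\le n_{\max}$, the function $n$ is continuous, and $m^\delta\to n$ uniformly on $[0,T]\times\T^d$. The operators $U^\delta_{s,t}$ are uniformly bounded for the supremum norm. Moreover, $U^\delta_{s,t}\psi\to U_{s,t}\psi$ uniformly in $s\le t$, in space, and in $\psi$ in compact subsets of $C(\T^d)$.
\end{lemma}

An event at $x$ changes $n^\delta$ by $\xi=w(x)\one_{B_x}(b(x)\bar n(x)-n^\delta)$. By \eqref{eq:rates},
\[
dn^\delta=\big(\cL n^\delta+aA[F(\bar n)]\big)dt+dY
\]
for a martingale $Y$. Put
\[
\sigma(x)=\frac1v\int_{B_x}\big(b(x)\bar n(x)-n^\delta(z)\big)^2dz=A[(n^\delta)^2](x)-\bar n(x)^2+O(\delta^4).
\]

\begin{lemma}\label{le:energy}
We have
\[
\E\int_0^T\!\!\int\sigma\,dx\,dt\le C\delta^2,\qquad \E\int_0^T\!\!\int\Lambda\|\xi\|_1^2\,dx\,dt\le \frac{C\delta^2}K .
\]
In particular, $\E(\int_0^T\la\psi_s,dY_s\ra)^2\le C\|\psi\|_\infty^2\delta^2/K$ for bounded deterministic $\psi$.
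\end{lemma}
\begin{proof}
Since $\la n^\delta,\cL n^\delta\ra=-a\delta^{-2}(\|n^\delta\|_2^2-\|\bar n\|_2^2)$ and $w\le1$, the drift of $\|n^\delta\|_2^2$ is
\[
2\la n^\delta,\cL n^\delta\ra+2a\la\bar n,F(\bar n)\ra+\frac a{\delta^2}\int w\sigma\le C-\frac a{\delta^2}\int\sigma .
\]
As $\|n^\delta\|_2$ is bounded, the first claim follows. For the second, use $\|\xi\|_1^2\le w^2v^2\sigma$ and \eqref{eq:rates}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lln}]
Let $e=n^\delta-m^\delta$ and $X_t=\int_0^t\exp((t-s)(\cL-1))\,dY_s$. The jump $\xi$ is the sum of $w\one_{B_x}(\bar n(x)-n^\delta)$, which has integral zero, and $w\delta^2F(\bar n(x))\one_{B_x}$. By Lemma \ref{le:kernel}(d),
\[
\Lambda\la\xi,(1-\cL)^{-1}\xi\ra\le C\Lambda w^2v(\delta^2\sigma+\delta^4)\le C(\sigma+\delta^2)/N .
\]
The It\^o isometry and Lemma \ref{le:energy} give
\[
\E\int_0^T\|X_t\|_2^2dt\le\frac12\E\int_0^T\!\!\int\Lambda\la\xi,(1-\cL)^{-1}\xi\ra\,dx\,ds\le\frac{C\delta^2}N .
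\]
By Duhamel's formula, $\|e_t\|_2\le\|X_t\|_2+C\int_0^t\|e_s\|_2ds$. Gr\"onwall's inequality yields the first bound.

Next, let $\psi_s$ solve $-\partial_s\psi_s=\cL\psi_s+aA[F'(\bar m^\delta_s)\bar\psi_s]$ with $\psi_t=\psi$. This operator is a Markov generator plus a bounded potential. Hence $\|\psi_s\|_\infty\le C\|\psi\|_\infty$, and $\psi_s\ge c$ if $\psi=1$. We have
\begin{equation}\label{eq:e}
\la e_t,\psi\ra=\int_0^t\la\psi_s,dY_s\ra+a\int_0^t\big\la F(\bar n_s)-F(\bar m^\delta_s)-F'(\bar m^\delta_s)\bar e_s,\bar\psi_s\big\ra ds .
\end{equation}
The Taylor remainder is $O(\bar e_s^2)$. Thus $\E|\la e_t,\psi\ra|\le C\|\psi\|_\infty(\delta/\sqrt K+\delta^2/N)$ for every bounded $\psi$. Finally,
\[
\la e_t,\psi\ra=\la Y_t,\psi\ra+\int_0^t\big\la e_s,\cL\psi+aA[F'(\bar m_s^\delta)\bar\psi]\big\ra ds+O\Big(\|\psi\|_\infty\int_0^T\|e_s\|_2^2ds\Big).
\]
Apply Doob's inequality to the first term. Apply the preceding bound to the second, using $\|\cL\psi\|_\infty\le C\|\psi\|_{C^2}$.
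\end{proof}

Since $n$ is continuous, it follows that
\begin{equation}\label{eq:strong}
\E\int_0^T\|\bar n_s-n_s\|_2^2\,ds\to0 .
\end{equation}
The next lemma shows that the bias $\delta^2/N$ in Proposition \ref{pr:lln} does occur.

\begin{lemma}\label{le:bias}
Suppose that $N\delta^{d-6}$ is bounded, that $\sup\partial_n^2F<0$, and that $n_t$ is not constant for some $t<T$. Then $\mathbb P(\sqrt K\la e_T,1\ra\le-c)\to1$ for some $c>0$.
\end{lemma}
\begin{proof}
Note that $\sqrt K\delta^2/N=(N\delta^{d-6})^{-1/2}\ge c$. By \eqref{eq:e}, Lemma \ref{le:energy} and concavity, it suffices to show that $\int_0^T\|\bar e_t\|_2^2dt\ge c\delta^2/N$ with probability tending to one.

The drift of $\|\bar e\|_2^2$ is at least $\Sigma-C\delta^{-2}\|\bar e\|_2^2$, where $\Sigma=\int\Lambda\|A\xi\|_2^2dx$. Its jumps are $O(\|\xi\|_1)$. By Lemma \ref{le:energy}, its martingale part has variance at most $C\delta^d/N=o(N^{-2})$. Integrating the semimartingale decomposition over $[0,T]$ gives
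\[
C\delta^{-2}\int_0^T\|\bar e_t\|_2^2dt\ge\int_0^T(T-s)\Sigma_s\,ds-o_{\mathbb P}(1/N).
\]
Let $\nabla^\delta f(x)=\delta^{-2}v^{-1}\int_{B_x}(z-x)f(z)dz$. The function $A\xi$ is supported in $B(x,2R\delta)$, and its first moment about $x$ is $-wv\delta^2\nabla^\delta n^\delta(x)$. The Cauchy-Schwarz inequality therefore gives $N\Sigma\ge c\|\nabla^\delta n^\delta\|_2^2$.

Choose a smooth vector field $g$, compactly supported in $(0,T)\times\T^d$, with $\int\la n_s,\operatorname{div}g_s\ra ds\ne0$. By Proposition \ref{pr:lln},
\[
\int\la\nabla^\delta n^\delta_s,g_s\ra ds\to-\frac{R^2}{d+2}\int\la n_s,\operatorname{div}g_s\ra ds
\]
in probability. Hence $\int_0^T(T-s)\|\nabla^\delta n_s^\delta\|_2^2ds\ge c$ with probability tending to one.
\end{proof}

\section{Semimartingale decomposition of the families}\label{s:fam}

The results of this section hold for every $N\ge1$ and do not use Assumption \ref{as:large}.

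\subsection{Representation of the process}
We construct the process in the form
\begin{equation}\label{eq:fam}
\rho^\delta_t(z,dk)=f^0_t(z)\,dk+\sum_{i\ge1}f^i_t(z)\,\delta_{k_i}(dk).
\end{equation}
Initially $f^0=n_0$ and $f^i=0$ for $i\ge1$. At an event with centre $x$, choose an index $i\ge0$ with probability $\bar f^i(x)/\bar n(x)$. If it is $0$, replace it by the first unused positive index, so that a new family is born. Call the result $I$, and add
\[
\xi^i=w(x)\one_{B_x}\big(b(x)\bar n(x)\one_{I=i}-f^i\big)
\]
to $f^i$ for each $i\ge0$. Between events, $\partial_tf^0=\mu(n^\delta-f^0)$ and $\partial_tf^i=-\mu f^i$ for $i\ge1$.

These dynamics do not involve the labels $k_i$. We take the labels independent, uniform, and independent of the $\sigma$-field $\mathcal U$ generated by the events and the $f^i$. Then \eqref{eq:fam} has the required law. In the filtration $(\mathcal F_t)$, each label is revealed at the birth of its family.

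Sums over $i$ run over $i\ge1$ unless stated otherwise, and $\E_I$ denotes the average over $I$ in a given event. After its birth, $f^i$ has drift $(\cL+\cR-\mu)f^i$, where $\cR f=aA[r(\bar n)\bar f]$. Define
\begin{gather*}
M^i_t=\la f^i_t,1\ra,\qquad M^i_*=\sup_{t\le T}M^i_t,\qquad J^i_t=\frac{a^2}K\int_0^t\!\!\int\frac{\bar f^i(\bar n-\bar f^i)}{\bar n+1}dx\,ds,\\
\fh=\bar n^2-\sum_i(\bar f^i)^2,\qquad Q^\delta=\frac\kappa K\,\frac{a^2}{\bar n+1}\,\fh .
\end{gather*}
Thus $\fh\ge0$ is the local heterozygosity. The function $Q^\delta$ will be the intensity of the noise.

\subsection{Bounds on the masses of the families}
\begin{proposition}\label{pr:mom}
For $p\in\{2,3,4\}$,
\[
\E\sum_i(M^i_*)^p\le C\kappa^{1-p},\qquad \E\sum_i(J^i_T)^2\le C\kappa^{-3},\qquad \E\int_0^T\!\!\int Q^\delta\le C .
\]
\end{proposition}
\begin{proof}
\emph{Births.} The drift of $\la f^0,1\ra$ is $\mu\la n^\delta-f^0,1\ra-a\delta^{-2}\la f^0,1\ra$. Mass enters new families at mean rate $a\delta^{-2}\la b,\bar f^0\ra$. Writing $\tau_i$ for the birth times, we get
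\begin{equation}\label{eq:birth}
\E\int_0^T\la f^0_s,1\ra ds\le C\delta^2,\qquad \E\sum_{i:\tau_i\le T}M^i_{\tau_i}\le C .
\end{equation}

Fix a family born at time $\tau\le T$ and drop its index. After $\tau$,
\[
dM=\big(a\la\bar f,r(\bar n)\ra-\mu M\big)dt+dL,
\]
where $L$ is a martingale with $L_\tau=0$. By \eqref{eq:rates}, $M_\tau$ and the jumps of $L$ are at most $C/\kappa$ in absolute value. Since $\E_I(b\bar n\one_{I=i}-\bar f)^2=b^2\bar f(\bar n-\bar f)+(b-1)^2\bar f^2$,
\begin{equation}\label{eq:LJ}
\tfrac14\,dJ\le d\la L\ra\le4\,dJ+C\kappa^{-1}M\,dt .
\end{equation}

\emph{A bound on future variation.} We claim that, for stopping times $s\in[\tau,T]$,
\begin{equation}\label{eq:claim}
\E[J_T-J_s\mid\mathcal F_s]\le CM_s/\kappa .
\end{equation}
We have $\E[\int_s^TM_tdt\mid\mathcal F_s]\le CM_s$ and $dJ\le CK^{-1}M\,dt$. So \eqref{eq:claim} holds with $K$ in place of $\kappa$, which settles $d\ge3$.

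For $d\le2$ we use an even function $\varphi:\T^d\to[0,1]$ with $\cL\varphi\le\varphi$ and $\varphi=1$ on $B(0,2R\delta)$. If $d=1$, take $\varphi=1$. If $d=2$, let
\[
\iota=\delta^{-d}\one_{B(0,2R\delta)},\qquad \varphi=\min\Big\{1,\frac{(1-\cL)^{-1}\iota}{c\log(1/\delta)}\Big\}.
\]
Both functions in the minimum satisfy $\cL\varphi\le\varphi$, and hence so does the minimum. By Lemma \ref{le:kernel}(c), it equals $1$ on $B(0,2R\delta)$ if $c$ is small. Also $\|\varphi\|_1\le C/\log(1/\delta)$.

Let $f'=n^\delta-f$ and $\Psi=\la f,\varphi*f'\ra$, so that $0\le\Psi\le C\|\varphi\|_1M$. The drift of $f'$ is $(\cL+\cR)f'+\mu f$. In an event at $x$, the jumps of $f$ and $f'$ are supported in $B_x$, where $\varphi(z_1-z_2)=1$. The product of these jumps therefore contributes
\[
\int\Lambda w^2v^2\,\E_I\big[(b\bar n\one_{I=i}-\bar f)(b\bar n\one_{I\ne i}-\bar f')\big]dx=\int\Lambda w^2v^2(1-2b)\bar f\bar f'\,dx\le-\frac12\frac{dJ}{dt}
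\]
to the drift of $\Psi$. The other terms add up to at most
\[
2\la f,(\cL\varphi)*f'\ra+C\|\varphi\|_1M\le C\|\varphi\|_1M .
\]
Hence $\E[J_T-J_s\mid\mathcal F_s]\le C\|\varphi\|_1M_s$. As $\min(K^{-1},\|\varphi\|_1)\le C/\kappa$, the claim follows.

\emph{Moments.} Let $\E_\tau=\E[\,\cdot\mid\mathcal F_\tau]$. By \eqref{eq:LJ}, the bound \eqref{eq:claim} also holds for $\la L\ra$. Gr\"onwall's inequality gives $M_*\le C(M_\tau+\sup|L|)$. Doob's inequality then gives $\E_\tau M_*^2\le CM_\tau/\kappa$. As in the classical energy inequality,
\[
\E_\tau\la L\ra_T^2=2\E_\tau\int_\tau^T\big(\la L\ra_T-\la L\ra_s\big)d\la L\ra_s\le C\kappa^{-1}\E_\tau\big[M_*\la L\ra_T\big].
\]
By the Cauchy-Schwarz inequality, $\E_\tau\la L\ra_T^2\le C\kappa^{-2}\E_\tau M_*^2\le CM_\tau\kappa^{-3}$. The martingale $[L]-\la L\ra$ has quadratic variation $\sum(\Delta L)^4\le C\kappa^{-2}[L]$. So the Burkholder-Davis-Gundy inequality yields
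\[
\E_\tau M_*^4\le C\big(M_\tau^4+\E_\tau\la L\ra_T^2+\kappa^{-2}\E_\tau\la L\ra_T\big)\le CM_\tau\kappa^{-3}.
\]
Now sum over the families, using \eqref{eq:birth}. This gives the cases $p=2,4$, the bound on $\sum(J^i_T)^2$, and $\E\sum J^i_T\le C/\kappa$. The case $p=3$ follows from the Cauchy-Schwarz inequality. Finally, $\fh=\bar n\bar f^0+\sum_i\bar f^i(\bar n-\bar f^i)$, so that $\E\iint Q^\delta\le C\kappa\delta^2/K+\kappa\E\sum J^i_T\le C$.
\end{proof}

We can now control the error caused by the random growth rate. Apply the Cauchy-Schwarz inequality with respect to $\sum_i\bar f^i(x)\,dx\,ds\,d\mathbb P$. With \eqref{eq:strong}, it gives
\begin{equation}\label{eq:error}
\kappa\,\E\int_0^T\sum_iM^i_s\la\bar f^i_s,|\bar n_s-n_s|\ra ds\le C\kappa\Big(\E\sum_i(M^i_*)^3\Big)^{1/2}\Big(\E\int_0^T\|\bar n_s-n_s\|_2^2ds\Big)^{1/2}\to0 .
\end{equation}

\subsection{The two-point function}
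Let $H_t=\sum_if^i_t\otimes f^i_t$, so that $0\le H\le n_{\max}^2$. The labels are almost surely distinct. Hence the numerator of $\mathcal I^\delta_t$ is $\la H_t,\psi_1\otimes\psi_2\ra$. For $z_1,z_2\in B_x$, put
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma_x(z_1,z_2)&=w^{-2}\,\E_I\sum_i\xi^i(z_1)\xi^i(z_2)\\
&=b^2\bar n(x)^2-b\sum_i\bar f^i(x)\big(f^i(z_1)+f^i(z_2)\big)+H(z_1,z_2).
\end{aligned}
\end{equation}
Define a signed measure on $\{|z_1-z_2|\le2R\delta\}$ by
\[
\cC_s(\Phi)=\frac1K\int_{\T^d}\frac{a^2}{\bar n(x)+1}\,\frac1{v^2}\int_{B_x^2}\Gamma_x\Phi\,dz_1dz_2\,dx .
\]
Indices $1,2$ on an operator indicate the variable on which it acts.

\begin{lemma}\label{le:pair}
Let $\Phi_s(z_1,z_2)$ be deterministic, bounded, and Lipschitz in $s$. Then
\begin{equation}\label{eq:pair}
\la H_t,\Phi_t\ra=\int_0^t\big\la H_s,(\partial_s+\cL_1+\cL_2+\cR_1+\cR_2-2\mu)\Phi_s\big\ra ds+\int_0^t\cC_s(\Phi_s)ds+\mathcal M_t,
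\end{equation}
where $\mathcal M$ is a martingale with
\begin{equation}\label{eq:pairmart}
\E\mathcal M_T^2\le C\|\Phi\|_\infty^2\kappa^{-3}+C(\osc\Phi)^2K^{-1}\kappa^{-2}.
\end{equation}
Moreover, with $\|\cdot\|$ the total variation norm,
\begin{equation}\label{eq:C}
\frac1{v^2}\int_{B_x^2}\Gamma_x=\fh(x)+O(\delta^2),\qquad \kappa\,\E\int_0^T\|\cC_s\|ds\le C .
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi^i(z)=\int(\Phi(z,z')+\Phi(z',z))f^i(z')dz'$. An event changes $\la H,\Phi\ra$ by
\begin{equation}\label{eq:jump}
\sum_i\la\xi^i,\chi^i\ra+\sum_i\la\xi^i\otimes\xi^i,\Phi\ra .
\end{equation}
Compensating these two sums and adding mutation gives \eqref{eq:pair}.

The first part of \eqref{eq:C} follows from \eqref{eq:Gamma}. The kernel $\Gamma_x$ is positive semidefinite, so
\[
\frac1{v^2}\int_{B_x^2}|\Gamma_x|\le\frac1v\int_{B_x}\Gamma_x(z,z)dz\le2\fh+\sigma+C\delta^2 .
\]
The second part now follows from Lemma \ref{le:energy}, Proposition \ref{pr:mom} and \eqref{eq:rates}.

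For \eqref{eq:pairmart}, we split \eqref{eq:jump} into three terms and bound the contribution of each to $d\la\mathcal M\ra/dt$.

The second sum is at most $C\|\Phi\|_\infty(wv)^2$. It contributes at most $C\|\Phi\|_\infty^2\delta^4K^{-3}\le C\|\Phi\|^2_\infty\kappa^{-3}$.

In the first sum, replace $\chi^i$ by the constant $\chi^i(x)$. The error is at most $Cwv\osc\Phi\,(\bar nM^I+\sum_i\bar f^iM^i)$, with masses taken just before the event. It contributes at most $CK^{-1}(\osc\Phi)^2\sum_i(M^i)^3$.

What remains is $wv\bar n\,[b(\chi^I-\E_I\chi^I)+(b-1)\E_I\chi^I](x)$. Here $\chi^I=0$ for a new family. With $\chi^0=0$,
\[
\bar n^2\operatorname{Var}_I\chi^I=\frac12\sum_{i,i'\ge0}\bar f^i\bar f^{i'}(\chi^i-\chi^{i'})^2\le2\sum_i\bar f^i(\bar n-\bar f^i)(\chi^i)^2 .
\]
Since $|\chi^i|\le2\|\Phi\|_\infty M^i$, this term contributes at most
\[
C\|\Phi\|_\infty^2\sum_i\Big((M^i)^2\frac{dJ^i}{dt}+\frac{\delta^4}K(M^i)^3\Big).
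\]
Proposition \ref{pr:mom} and the Cauchy-Schwarz inequality now give \eqref{eq:pairmart}.
\end{proof}

\section{Proof of the central limit theorem}\label{s:clt}

In this section Assumption \ref{as:large} is in force. For random variables, $o(1)$ means convergence to zero in $L^1(\mathbb P)$.

\subsection{Convergence of the local heterozygosity}
\begin{proposition}\label{pr:Q}
For every $t$ and every continuous $g$,
\[
\int_0^t\!\!\int g\,Q^\delta\,dx\,ds=\int_0^t\!\!\int g\,n^2\gamma(n)\,dx\,ds+o(1).
\]
\end{proposition}

We first derive an equation for $H$ near the diagonal. Let $\zeta(s,x,y)$ be bounded and measurable on $\R_+\times\T^d\times\R^d$. Assume that it is continuous in $(s,x)$, uniformly in $y$, and that it vanishes if $|y|\ge2R$ or $s\ge T-1$. Set
\[
[\zeta]_s(z_1,z_2)=\delta^{-d}\zeta\Big(s,z_1,\frac{z_1-z_2}\delta\Big),\qquad
\Xi(s,x,y)=\begin{cases}\beta\int\zeta(s,x,y')dy'&d\le2,\\ \frac\varepsilon a\,\mathsf G\zeta(s,x,\cdot)(y)&d\ge3.\end{cases}
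\]
Here $\beta=(1-\alpha)u/a^2$, and $\mathsf G=\int_0^\infty e^{2t(\mathsf A^2-1)}dt$ is a Green operator on $\R^d$.

\begin{lemma}\label{le:balance}
\[
\int_0^T\la H_s,[\zeta]_s\ra ds=\frac\kappa K\int_0^T\!\!\int\frac{a^2}{\bar n+1}\,\frac1{v^2}\int_{B_x^2}\Gamma_x(z_1,z_2)\,\Xi\Big(s,x,\frac{z_1-z_2}\delta\Big)dz_1dz_2\,dx\,ds+o(1).
\]
\end{lemma}
\begin{proof}
Take $\Phi_s=\int_0^{T-s}(S_t\otimes S_t)[\zeta]_{s+t}\,dt$ in \eqref{eq:pair}. This gives
\begin{equation}\label{eq:green}
\int_0^T\la H_s,[\zeta]_s\ra ds=\mathcal M_T+\int_0^T\la H_s,(\cR_1+\cR_2-2\mu)\Phi_s\ra ds+\int_0^T\cC_s(\Phi_s)ds .
\end{equation}

\emph{The martingale.} We have $|[\zeta]|\le C\iota(z_1-z_2)$, where again $\iota=\delta^{-d}\one_{B(0,2R\delta)}$. After $S_t$ has acted on one variable, the result has $L^1$ norm $O(1)$ and supremum $O(\delta^{-d})$ in the other. Lemma \ref{le:kernel}(a) therefore gives $\|\Phi\|_\infty\le C\kappa$, and also $\osc\Phi\le C$ if $d=2$. If $d\ne2$, then $K\ge c\kappa$. In all cases \eqref{eq:pairmart} gives $\E\mathcal M_T^2\le C/\kappa$.

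\emph{Growth and mutation.} We have
\[
|(\cR_1+\cR_2-2\mu)\Phi_s|\le C\int_0^T(1+A^2)S_{2t}\iota\,(z_1-z_2)\,dt .
\]
The part $t\le\eta$ has $L^1$ norm at most $C\eta$, and the rest is bounded by a constant $C_\eta$. The second term of \eqref{eq:green} is thus at most $C\eta+C_\eta\sum_i(M_*^i)^2$ in absolute value. As $\eta$ is arbitrary, it is $o(1)$.

\emph{Coalescence.} By \eqref{eq:C} and the continuity of $\Xi$ in $x$, it remains to show that
\begin{equation}\label{eq:freeze}
\kappa^{-1}\Phi_s(z_1,z_2)-\Xi\big(s,z_1,(z_1-z_2)/\delta\big)\to0\quad\text{uniformly for }s\le T,\ |z_1-z_2|\le2R\delta .
\end{equation}
Let $X,X'$ be independent walks with generator $\cL$, started at $z_1,z_2$. The integrand defining $\Phi_s$ is $\delta^{-d}\E\,\zeta(s+t,X_t,(X_t-X'_t)/\delta)$. Replace the first two arguments by $(s,z_1)$. To bound the error, condition on $X$, apply Lemma \ref{le:kernel}(a) to $X'$, and use $\E|X_t-z_1|^2\le Ct$. The error is at most $\omega(t)(t+\delta^2)^{-d/2}$, where $\omega$ is bounded, independent of $\delta$, and $\omega(0+)=0$. Its integral is $o(\kappa)$. Times $t\ge1$ contribute $O(1)$, so
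\[
\Phi_s(z_1,z_2)=\int_0^1S_{2t}f(z_1-z_2)\,dt+o(\kappa),\qquad f=\delta^{-d}\zeta(s,z_1,\cdot/\delta).
\]
If $d=1$, this is $o(\kappa)$ and $\beta=0$. If $d=2$, then \eqref{eq:freeze} follows from Lemma \ref{le:kernel}(c).

If $d\ge3$, substitute $t=\delta^2t'/a$. Then $\delta^dS_{2t}f(\delta y)$ is bounded by $C(1+t')^{-d/2}$. For fixed $t'$ it converges to $e^{2t'(\mathsf A^2-1)}\zeta(s,z_1,\cdot)(y)$, uniformly in $s$, $z_1$ and $|y|\le2R$. Indeed, the walk needs at least $c/\delta$ steps to wind around the torus. Dominated convergence gives \eqref{eq:freeze}.
\end{proof}

For fixed impact and $d\ge3$, we must choose $\zeta$ according to the motion of two nearby lineages. Define
\[
\mathsf Cf(y)=V_R^{-2}\int_{B(0,R)\cap B(y,R)}\big(2\mathsf Af(x)-f(y)\big)dx .
\]
Then $\mathsf C1=j$, and \eqref{eq:Lw} reads $\mathsf L_w=2(\mathsf A^2-1)-wV_R\mathsf C$. The next lemma is proved in Appendix \ref{a:cell}.

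\begin{lemma}\label{le:cell}
Let $d\ge3$ and $w,w'\in(0,1)$. Then $0<\theta(w)<1$,
\[
\pi_w=wV_R\,\mathsf G\mathsf C(1-\pi_w),\qquad \|\pi_w-\pi_{w'}\|_\infty\le2|w-w'|/w .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:Q}]
Since $Q^\delta\ge0$, it suffices to treat integrals over $[0,T]$ of continuous functions $g$ that vanish for $s\ge T-1$, with $T$ arbitrary. We have $v^{-2}|B_{z_1}\cap B_{z_2}|=\delta^{-d}j((z_1-z_2)/\delta)$. The uniform continuity of $g$ and \eqref{eq:strong} thus give
\begin{equation}\label{eq:diag}
\int_0^T\la H_s,[gj]_s\ra ds=\iint g\sum_i(\bar f^i)^2+o(1)=\iint g\,(n^2-\fh)+o(1).
\end{equation}
Since $KQ^\delta/\kappa$ is bounded, \eqref{eq:strong} also gives
\begin{equation}\label{eq:hQ}
\iint g\,\fh=\frac K\kappa\iint g\,\frac{n+1}{a^2}\,Q^\delta+o(1).
\end{equation}

\emph{Case 1: $d\le2$ or $\varepsilon=0$.} Take $\zeta=gj$, so that $\Xi=\beta g$. By Lemma \ref{le:balance} and \eqref{eq:C}, the left-hand side of \eqref{eq:diag} equals $\beta\iint gQ^\delta+o(1)$. As $\E\iint Q^\delta\le C$, we may replace $K/\kappa$ by $\alpha$ in \eqref{eq:hQ}. Therefore
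\[
\iint g\Big(\frac{\alpha(n+1)}{a^2}+\beta\Big)Q^\delta=\iint g\,n^2+o(1).
\]
The bracket is $1/\gamma(n)$. Replacing $g$ by $g\gamma(n)$ proves the claim.

\emph{Case 2: $d\ge3$ and $\varepsilon>0$.} Now $\kappa=K$. Let $w_0(s,x)=\varepsilon u/(n_s(x)+1)$ and $\pi=\pi_{w_0(s,x)}$. Take $\zeta=g\,\mathsf C(1-\pi)$. By Lemma \ref{le:cell}, this function is admissible and $a^2\Xi/(n+1)=g\pi$. By \eqref{eq:strong}, we may replace $\bar n$ by $n$ in Lemma \ref{le:balance}.

Use $\sum_i\bar f^i(x)f^i(z_2)=v^{-1}\int_{B_x}H(z_1,z_2)dz_1$ in \eqref{eq:Gamma}. Up to $O(\delta^2)$, the mean of $\Gamma_x(z_1,z_2)\,\pi((z_1-z_2)/\delta)$ over $B_x^2$ is then
\[
\bar n^2\big(1-\theta(w_0)\big)-\frac1{v^2}\int_{B_x^2}H(z_1,z_2)\Big[\mathsf A\pi\Big(\frac{x-z_2}\delta\Big)+\mathsf A\pi\Big(\frac{z_1-x}\delta\Big)-\pi\Big(\frac{z_1-z_2}\delta\Big)\Big]dz_1dz_2 .
\]
Multiply by $g$ and integrate in $x$. In the second term, evaluate $g$ and $w_0$ at $z_1$ instead of $x$. This costs $o(1)$ by Lemma \ref{le:cell}. The integral over $x\in B_{z_1}\cap B_{z_2}$ then gives $\la H_s,[g\,\mathsf C\pi]_s\ra$. Lemma \ref{le:balance} becomes
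\[
\int_0^T\la H_s,[g\,\mathsf C(1-\pi)]_s\ra ds=\iint g\,n^2(1-\theta(w_0))-\int_0^T\la H_s,[g\,\mathsf C\pi]_s\ra ds+o(1).
\]
Since $\mathsf C1=j$, comparison with \eqref{eq:diag} gives $\iint g\fh=\iint gn^2\theta(w_0)+o(1)$. Replace $g$ by $g\gamma_0(n)$ and use \eqref{eq:hQ}.
\end{proof}

\subsection{Convergence of the martingales}
For centred $\phi$ we have $\la Z^\delta_t,\phi\ra=\sqrt\kappa\sum_i\la f^i_t,\phi(\cdot,k_i)\ra$. Given $\mathcal U$, the summands are independent with mean zero. So, even for random $\mathcal U$-measurable $\phi$,
\begin{equation}\label{eq:iso}
\E\big[\la Z^\delta_t,\phi\ra^2\mid\mathcal U\big]=\kappa\sum_i\int_0^1\la f^i_t,\phi(\cdot,k)\ra^2dk .
\end{equation}
For a bounded, centred, deterministic $\phi_s(z,k)$, let $W^\delta(\phi)$ be the compensated sum of the jumps $\sqrt\kappa\sum_i\la\xi^i,\phi_s(\cdot,k_i)\ra$. If $\phi$ is Lipschitz in time, then
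\begin{equation}\label{eq:Z}
\la Z^\delta_t,\phi_t\ra=\int_0^t\la Z^\delta_s,(\partial_s+\cL+\cR-\mu)\phi_s\ra ds+W^\delta_t(\phi).
\end{equation}
Average the squared jumps over the labels and use \eqref{eq:C}. This gives
\begin{equation}\label{eq:W}
\E\,W^\delta_T(\phi)^2=\kappa\,\E\int_0^T\!\!\int_0^1\cC_s\big(\phi_s(\cdot,k)^{\otimes2}\big)dk\,ds\le C\|\phi\|_\infty^2 .
\end{equation}

\begin{lemma}\label{le:W}
Let $\phi$ be bounded and centred. Suppose that, between finitely many times, it is uniformly continuous in $(s,z)$, uniformly in $k$. Then $W^\delta(\phi)$ converges to the continuous Gaussian martingale with variance $\int_0^t\mathcal Q_s(\phi_s)ds$.
\end{lemma}
\begin{proof}
By \eqref{eq:W} and Doob's inequality, we may assume that $\phi$ is Lipschitz in space. The jumps are bounded by $C\sqrt\kappa\,\delta^2/K\to0$. By the martingale central limit theorem \cite[Theorem VIII.3.11]{JS}, it then suffices that $\la W^\delta(\phi)\ra_t$ converges in probability to the stated variance for each $t$.

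The jump in an event at $x$ is
\[
\sqrt\kappa\,wv\Big[\bar n(x)\phi_s(x,k_I)-\int\phi_s(x,k)\bar\rho^\delta(x,dk)+O(\delta)\Big].
\]
Up to an error $O(\delta\kappa/K)\to0$, the predictable variation is therefore
\[
\frac\kappa K\int_0^t\!\!\int\frac{a^2}{\bar n+1}\cdot\frac12\iint\big(\phi_s(x,k)-\phi_s(x,k')\big)^2\bar\rho^\delta(x,dk)\bar\rho^\delta(x,dk')\,dx\,ds .
\]
Pairs within one family do not contribute. Given $\mathcal U$, the mean of this expression is thus $\int_0^t\int Q^\delta\,\mathcal H(\phi_s^2)\,dx\,ds$. It has the required limit by Proposition \ref{pr:Q}.

Changing the label $k_i$ changes the expression by at most $C\kappa J^i_t$. By the Efron-Stein inequality, its conditional variance is at most $C\kappa^2\sum_i(J^i_t)^2$. This has mean $O(1/\kappa)$ by Proposition \ref{pr:mom}.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem \ref{th:clt}]
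Both $Z^\delta$ and $Z$ vanish on functions that do not depend on the type. We may therefore restrict to centred test functions.

\emph{Tightness.} Take $\phi$ independent of time in \eqref{eq:Z}. By \eqref{eq:iso} and Proposition \ref{pr:mom}, the integrand is bounded in $L^2(\mathbb P)$. So the integral is tight among continuous paths. The martingale has a continuous limit by Lemma \ref{le:W}.

\emph{Finite-dimensional distributions.} Fix $t$ and take $\phi^\delta_s=e^{-\mu(t-s)}U^\delta_{s,t}\phi$ in \eqref{eq:Z}. Then
\[
\la Z_t^\delta,\phi\ra=W^\delta_t(\phi^\delta)+a\int_0^t\big\la Z^\delta_s,A[(r(\bar n_s)-r(n_s))A\phi^\delta_s]\big\ra ds .
\]
By \eqref{eq:iso}, the second moment of the integral is at most $C\kappa\E\int_0^t\sum_i\la\bar f^i_s,|\bar n_s-n_s|\ra^2ds$. This tends to zero by \eqref{eq:error}. By Lemma \ref{le:det} and \eqref{eq:W}, we may replace $U^\delta$ by $U$ in the martingale. Thus, for $t_l\le T$ and test functions $\phi_l$,
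\[
\sum_l\la Z^\delta_{t_l},\phi_l\ra=W^\delta_T\Big(\sum_l\one_{s\le t_l}e^{-\mu(t_l-s)}U_{s,t_l}\phi_l\Big)+o(1).
\]
By Lemma \ref{le:W}, this converges in distribution to $\sum_l\la Z_{t_l},\phi_l\ra$.

\emph{Deterministic centring.} By Proposition \ref{pr:lln},
\[
\sqrt\kappa\,\E\sup_{t\le T}|\la n^\delta_t-m^\delta_t,\mathcal H\phi\ra|\le C\sqrt{\kappa/K}\,\big(\delta+(N\delta^{d-6})^{-1/2}\big).
\]
If $d\le2$, this tends to zero because $\kappa/K\le2/\delta$. If $d\ge3$, it does so whenever $N\delta^{d-6}\to\infty$.
\end{proof}

\section{Proof of the Wright-Mal\'ecot formulae}\label{s:wm}

Let $g^l_s=e^{-\mu(t-s)}U_{s,t}\psi_l$. Apply Lemma \ref{le:pair} to
\[
\Phi_s=\kappa e^{-2\mu(t-s)}\,U^\delta_{s,t}\psi_1\otimes U^\delta_{s,t}\psi_2 .
\]
The first integral in \eqref{eq:pair} is $o(1)$ by \eqref{eq:error}. By Lemma \ref{le:det}, $\Phi/\kappa$ converges uniformly to the continuous function $g^1\otimes g^2$. With \eqref{eq:C}, we obtain for every scaling
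\begin{equation}\label{eq:num}
\kappa\la H_t,\psi_1\otimes\psi_2\ra=\int_0^t\!\!\int Q^\delta g^1_sg^2_s\,dx\,ds+\mathcal M_t+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:wm}]
We have $\|\Phi\|_\infty\le C\kappa$, $\osc\Phi=o(\kappa)$ and $K\ge1$. So $\E\mathcal M_t^2\to0$ by \eqref{eq:pairmart}. By Proposition \ref{pr:Q}, the numerator \eqref{eq:num} converges in $L^1$ to $\int_0^t\int n^2\gamma(n)g^1g^2$. By Proposition \ref{pr:lln}, $\la n^\delta_t,\psi_l\ra\to\la n_t,\psi_l\ra>0$ in probability. The quotient of the limits is the right-hand side of \eqref{eq:wm}.

Since $\kappa\mathcal I^\delta_t\le\kappa$, convergence in $L^1$ follows once we show that $\mathbb P(\la n^\delta_t,\psi_l\ra\le c)=o(1/\kappa)$ for some $c>0$. Let $r_*=\|r\|_\infty$ and
\[
\tilde\psi_s=\exp\big((t-s)(\cL-ar_*A^2)\big)\psi_l=e^{-ar_*(t-s)}S_{(1-\delta^2r_*)(t-s)}\psi_l\ge0 .
\]
The drift of $\la n^\delta_s,\tilde\psi_s\ra$ is $a\la\bar n(r(\bar n)+r_*),A\tilde\psi_s\ra\ge0$. Hence
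\[
\la n^\delta_t,\psi_l\ra\ge\la n_0,\tilde\psi_0\ra+\int_0^t\la\tilde\psi_s,dY_s\ra .
\]
The first term has a positive limit by Lemma \ref{le:kernel}(b). By Lemma \ref{le:energy} and Chebyshev's inequality, the probability in question is $O(\delta^2/K)=o(1/\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
By Proposition \ref{pr:mom}, we may pass to a subsequence along which $\kappa^{-1}\E Q^\delta\,ds\,dx$ converges vaguely to a measure $q$ on $[0,\infty)\times\T$. Put
\[
h_t(z_1,z_2)=\int_{[0,t)\times\T}e^{-2\mu(t-s)}p_{s,t}(x,z_1)p_{s,t}(x,z_2)\,q(ds,dx).
\]
Take expectations in \eqref{eq:num}. This shows that $\E H_t\to h_t$ weakly whenever $q(\{t\}\times\T)=0$, and hence for all but countably many $t$.

\emph{The equation for $q$.} Let $g$ be continuous and vanish for $t\ge T-1$. Put $\Theta^\eta_t=g(t,z_1)\eta^{-1}j((z_1-z_2)/\eta)$ and
\[
\Phi_s=\int_0^{T-s}(S_t\otimes S_t)(\Theta^\delta-\Theta^\eta)_{s+t}\,dt .
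\]
Taking expectations in \eqref{eq:pair} and using \eqref{eq:C} gives
\[
\Big|\E\int_0^T\la H_t,\Theta^\delta_t-\Theta^\eta_t\ra dt\Big|\le C\|\Phi\|_\infty .
\]
By Lemma \ref{le:kernel}(a), the integrand defining $\Phi$ is $O(t^{-1/2})$. By Lemma \ref{le:kernel}(b), for each $t>0$ it tends to zero uniformly as $\delta\to0$ and then $\eta\to0$. So $\|\Phi\|_\infty\to0$ in this double limit.

In the same limit, $\E\int\la H_t,\Theta^\eta_t\ra dt\to\iint g(t,z)h_t(z,z)\,dz\,dt$. This follows from dominated convergence, since $p_{s,t}\le C(t-s)^{-1/2}$. The relations \eqref{eq:diag} and \eqref{eq:hQ} did not use Assumption \ref{as:large}. They now yield
\begin{equation}\label{eq:q}
\frac{K_0(n_t(z)+1)}{a^2}\,q(dt,dz)=\big(n_t(z)^2-h_t(z,z)\big)dt\,dz .
\end{equation}
In particular, $q([0,t)\times\T)>0$ for every $t>0$, and so $h_t>0$.

\emph{The case $K_0>0$.} By \eqref{eq:q}, $q$ has a bounded density that solves \eqref{eq:volterra}. Since $\int p_{s,t}(x,z)^2dx\le C(t-s)^{-1/2}$, Gr\"onwall's inequality gives uniqueness.

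\emph{The case $K_0=0$.} Now $h_t(z,z)=n_t(z)^2$ almost everywhere. As $\int p_{s,t}(x,z)^2dz\ge c(t-s)^{-1/2}$, the measure $q$ charges no fixed time.

Let $X,X'$ be independent lineages started from $z_1\ne z_2$ at time $t$, and let $\tau$ be their meeting time. Their bridges have laws equivalent to those of Brownian bridges. Two such bridges with a common endpoint therefore meet strictly before reaching it, almost surely. Decompose the product of transition densities in $h_t$ at time $\tau$. The strong Markov property gives
\[
\frac{h_t(z_1,z_2)}{n_t(z_1)n_t(z_2)}=\E\Big[e^{-2\mu\tau}\frac{h_{t-\tau}(X_\tau,X_\tau)}{n_{t-\tau}(X_\tau)^2};\tau<t\Big].
\]
For two Brownian motions, $(\tau,X_\tau)$ has a density, because the sum and the difference of their lifts to $\R$ are independent. By absolute continuity, the same holds for lineages on $\{\tau<t\}$. The right-hand side therefore equals $\E[e^{-2\mu\tau};\tau<t]$.

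\emph{Conclusion.} In both cases $h$ does not depend on the subsequence, and $\E H_t\to h_t$ for every $t$. We have $\mathcal I_t^\delta\le1$, and its denominator converges in probability to a positive constant. Hence
\[
P^\delta_t\to\frac{\la h_t,\psi_1\otimes\psi_2\ra}{\la n_t,\psi_1\ra\la n_t,\psi_2\ra},
\]
which is the stated limit.

Finally, $\la\rho^\delta_t,\phi\ra$ is uniformly bounded. By \eqref{eq:iso}, its variance tends to $\la h_t,\psi_1\otimes\psi_1\ra>0$. Its subsequential limits are thus bounded and non-degenerate. By the convergence of types theorem, no affine normalisation has a non-degenerate Gaussian limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Under \eqref{eq:weak}, Assumption \ref{as:large} holds with $\alpha=1$ and $\varepsilon=0$, so $\gamma=\gamma_0$. Sufficiency follows from Theorems \ref{th:clt} and \ref{th:wm}.

Suppose that \eqref{eq:weak} fails and $d\ge2$. Along a subsequence, Assumption \ref{as:large} holds with $\alpha<1$ if $d=2$, and with $\varepsilon>0$ if $d\ge3$. With the normalisation $K$, the coefficient in both theorems is $\alpha\gamma$. This is strictly smaller than $\gamma_0$, by \eqref{eq:gamma} and Lemma \ref{le:cell}. Centred test functions do not see the centring, so both conclusions fail.

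Suppose that \eqref{eq:weak} fails and $d=1$. Along a subsequence, $K\to K_0<\infty$. The rescaled fluctuations are then bounded and cannot have the stated Gaussian limit. Also, \eqref{eq:q} and $h_t>0$ show that $K_0q$ has a density strictly below $n^2\gamma_0(n)$. So the limit of $KP_t^\delta$ is smaller than the conjectured one.

The necessity of $N\delta^{d-6}\to\infty$ follows from Lemma \ref{le:bias}, since $\la Z_T,1\ra=0$.
\end{proof}

\appendix
\section{Properties of the semigroups}\label{a:kernel}

\begin{proof}[Proof of Lemma \ref{le:kernel}]
Let $\hat A(p)$, $p\in\mathbb Z^d$, be the Fourier multiplier of $A$, and let $\ell(p)=a\delta^{-2}(1-\hat A(p)^2)$. The characteristic function of the uniform law on a ball has modulus less than one away from the origin and vanishes at infinity. Together with Taylor's formula and Parseval's identity, this gives
\[
\ell(p)\ge c\min(|p|^2,\delta^{-2}),\qquad \ell(p)=4\pi^2D|p|^2+O(\delta^2|p|^4),\qquad \sum_p\hat A(p)^2=1/v .
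\]
The multiplier $s_t(p)=e^{-t\ell(p)}-e^{-at/\delta^2}$ satisfies $0\le s_t(p)\le e^{-t\ell(p)}\min(1,at\delta^{-2}\hat A(p)^2)$. Hence
\[
\sum_{|p|>1/\delta}s_t(p)\le C\delta^{-d}e^{-ct/\delta^2}.
\]
Dominated convergence on $|p|\le1/\delta$ now gives (b).

For $f$ as in (a), it follows that
\begin{equation}\label{eq:fourier}
S_tf(z)=\sum_{|p|\le1/\delta}s_t(p)\hat f(p)e^{2\pi ip\cdot z}+O(\delta^{-d}e^{-ct/\delta^2}).
\end{equation}
The terms of the sum are bounded by $e^{-ct|p|^2}$, and their oscillations by $C\delta|p|e^{-ct|p|^2}$. Summing proves (a).

In (c), we have $\hat f(p)e^{2\pi ip\cdot z}=\int f+O(\delta|p|)$. For $0<|p|\le1/\delta$,
\[
\int_0^1s_{2t}(p)dt=\frac1{8\pi^2D|p|^2}+O\big(\delta^2+e^{-c|p|^2}\big).
\]
Integrate \eqref{eq:fourier} and use $\sum_{0<|p|\le1/\delta}|p|^{-2}=2\pi\log(1/\delta)+O(1)$. All errors sum to $O(1)$, and $4\pi D=a^2/u$ when $d=2$.

In (d), we have $|\hat f(p)|^2\le C\delta^2|p|^2v\|f\|_2^2$. The frequencies $|p|\le1/\delta$ thus contribute at most $C\delta^2\|f\|_2^2$ to $\sum_p|\hat f(p)|^2/(1+\ell(p))$. So do the others, by Parseval's identity.
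\end{proof}

\begin{proof}[Proof of Lemma \ref{le:det}]
Extend $F$ to a bounded function that is Lipschitz in $n\in\R$. Both equations then have unique bounded solutions. The equation for $m^\delta$ reads
\[
\partial_tm^\delta=a\delta^{-2}\big(A[\bar m^\delta+\delta^2F(\bar m^\delta)]-m^\delta\big),
\]
so it preserves $[0,n_{\max}]$. The functions $n$ and $U_{s,t}\psi$ are continuous, since they solve heat equations with continuous data and bounded forcing.

For continuous $\psi$, we have $S_t\psi\to e^{tD\Delta}\psi$ uniformly on $[0,T]\times\T^d$, by approximation with trigonometric polynomials. By Lemma \ref{le:kernel}(b), the operator norm of $S_tA-e^{tD\Delta}$ on $L^\infty$ tends to zero for each $t>0$. It is also at most $2$. Compare
\begin{align*}
m^\delta_t&=S_tn_0+a\int_0^tS_{t-s}A[F(Am^\delta_s)]ds,\\
U^\delta_{s,t}\psi&=S_{t-s}\psi+a\int_s^tS_{s'-s}A[r(n_{s'})AU^\delta_{s',t}\psi]ds'
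\end{align*}
with the mild equations for $n$ and $U_{s,t}\psi$. Gr\"onwall's inequality gives the uniform bound and both convergences. Uniformity on compact sets of $\psi$ follows from the uniform bound.
\end{proof}

\section{Properties of the coalescence probability}\label{a:cell}

\begin{proof}[Proof of Lemma \ref{le:cell}]
Let $f$ be bounded with compact support. The proof of Lemma \ref{le:kernel}(a), with Fourier integrals, gives $\|e^{2t(\mathsf A^2-1)}f\|_\infty\le C(1+t)^{-d/2}$. So $\mathsf Gf$ is bounded, vanishes at infinity, and solves $-2(\mathsf A^2-1)\mathsf Gf=f$. In particular, the probability that the free walk hits $B(0,2R)$ tends to zero as its starting point tends to infinity.

Outside this ball, the chain $X$ with generator $\mathsf L_w$ moves as the free walk. Hence $\pi_w$ vanishes at infinity. From any point, $X$ can travel arbitrarily far without being killed, so $\pi_w<1$. On bounded sets, the killing probability is bounded below. Thus $0<\theta(w)<1$.

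The equation $\mathsf L_w(1-\pi_w)=0$ reads $-2(\mathsf A^2-1)\pi_w=wV_R\mathsf C(1-\pi_w)$. Therefore $\pi_w-wV_R\mathsf G\mathsf C(1-\pi_w)$ is bounded, is harmonic for the free walk, and vanishes at infinity. By transience it is zero.

Let $\tau$ be the killing time. By L\'evy's zero-one law, $\pi_w(X_t)\to0$ on $\{\tau=\infty\}$, so $|X_t|\to\infty$ on this event. The function $f=\pi_w-\pi_{w'}$ vanishes at infinity and satisfies
\[
|\mathsf L_wf|=|w-w'|\,V_R\,|\mathsf C(1-\pi_{w'})|\le2|w-w'|V_R\,j .
\]
The killing rate is $wV_Rj$, so Dynkin's formula gives
\[
|f(y)|\le2|w-w'|\,\E_y\int_0^\tau V_R\,j(X_t)\,dt=\frac{2|w-w'|}w\,\pi_w(y).\qedhere
\]
\end{proof}

\end{document}
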